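\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
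\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Intermediate entropies and thin semi-horseshoes]{Intermediate entropies, thin semi-horseshoes and Lyapunov stable centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katok conjectured that a smooth diffeomorphism has ergodic measures of every entropy below its topological entropy. The conjecture is now known to fail in general. We prove it for every $C^1$ partially hyperbolic diffeomorphism whose center-stable bundle is Lyapunov stable, and in particular whenever the center is neutral. The center may have any dimension, and we assume no transitivity, accessibility or specification. Each intermediate value is in fact realized by a minimal set all of whose invariant measures have that entropy. For an arbitrary partially hyperbolic diffeomorphism, we show that every value below the smallest growth rate of an unstable disc is the unstable entropy of an ergodic measure, and that this range is optimal. Applications include Anosov actions, homogeneous dynamics and symplectic perturbations of toral automorphisms.
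\end{abstract}

\keywords{Intermediate entropy, partial hyperbolicity, semi-horseshoe, unstable entropy, minimal set}
\subjclass[2020]{37D30; 37A35; 37B40; 37C40}
\maketitle

\section{Introduction}

In all that follows, $M$ is a closed connected Riemannian manifold and $f:M\to M$ is a diffeomorphism of class at least $C^1$. Invariant measures are Borel probability measures, $\mathcal M_f^e(M)$ is the set of ergodic ones, and $\N=\{0,1,2,\dots\}$. We call $f$ \emph{partially hyperbolic} if it has an invariant dominated splitting
\[
TM=E^s\oplus E^c\oplus E^u
\]
in which $E^s\neq0$ is uniformly contracted and $E^u\neq0$ is uniformly expanded. We put $E^{cs}=E^s\oplus E^c$.

A $C^{1+\alpha}$ surface diffeomorphism has horseshoes of almost full entropy \cite{Katok}, and therefore satisfies
\begin{equation}\label{IE}
[0,\htop(f))\subset\{h_\mu(f):\mu\in\mathcal M_f^e(M)\}.
\end{equation}
Katok conjectured that \eqref{IE} holds for $C^2$ diffeomorphisms in all dimensions; see \cite{Sun}. Lin and Tian \cite{LT} recently found $C^\infty$ counterexamples on every closed manifold of dimension at least three. Multiplying one of them by an Anosov diffeomorphism with strong enough rates and small enough entropy, when available, would leave the gap in place, and Theorem \ref{Example} below gives a direct partially hyperbolic counterexample. The problem is thus to find the geometric conditions under which the conjecture is true.

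The known positive results mostly rest on one of two mechanisms. The first is the construction of horseshoes, which needs non-zero Lyapunov exponents. It has been carried out for several classes of partially hyperbolic systems with one-dimensional center \cite{YZ,Zhang,DGRZ}; see also \cite{Ures}. The second is a way of concatenating orbit segments, such as shadowing or a weak form of specification \cite{LO,QS,CM,Sun}. There are also results for algebraic systems \cite{GSW,HXX}.

\subsection{Lyapunov stable centers give all intermediate entropies}
Following \cite{HPS,RHRHU}, we say that $E^{cs}$ is \emph{Lyapunov stable} if for every $\varepsilon>0$ there is $\delta>0$ with this property: if a piecewise $C^1$ curve is tangent to $E^{cs}$ and shorter than $\delta$, then all its forward iterates are shorter than $\varepsilon$. This is the case whenever
\begin{equation}\label{neutral}
\sup_{n\geq0}\ \sup_{x\in M}\|Df^n|_{E^c_x}\|<\infty,
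\end{equation}
and so for all systems with neutral or isometric center. Such a system may have no hyperbolic measure, no periodic point and no dense orbit. Neither mechanism is then available, and to our knowledge the following case of the conjecture has remained open.

\begin{question}
Does \eqref{IE} hold for every partially hyperbolic diffeomorphism with neutral center?
\end{question}

Our first theorem gives a positive answer in a stronger form.

\begin{maintheorem}\label{Theorem A}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism such that $E^{cs}$ is Lyapunov stable. For every $b\in[0,\htop(f))$ there is a minimal set $K\subset M$ such that
\[
h_\nu(f)=\htop(f|_K)=b
\]
for every invariant measure $\nu$ supported on $K$. In particular, $f$ satisfies \eqref{IE}.
\end{maintheorem}

Intermediate entropies on minimal sets have been obtained for systems with shadowing \cite{LO} and for star flows \cite{AOR}. Those results also give control on the number of ergodic measures. We do not claim that $K$ is uniquely ergodic.

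\subsection{Intermediate unstable entropies}
We next drop the assumption on the center. Let $h^u_\mu(f)$ be the entropy of $\mu$ along the unstable foliation \cite{LY,HHW}. Define
\[
\chi_-(f)=\inf_{D}\limsup_{n\to\infty}\frac1n\log\vol(f^nD),\qquad
\chi_+(f)=\sup_{D}\limsup_{n\to\infty}\frac1n\log\vol(f^nD),
\]
where $D$ runs over the balls of positive radius in unstable leaves and $\vol$ is the leaf volume. Uniform expansion gives $\chi_-(f)>0$. We say that $f$ has \emph{uniform unstable growth} if $\chi_-(f)=\chi_+(f)$. A condition of this kind was used by Wu \cite{Wu} to study the continuity of entropy.

\begin{maintheorem}\label{Theorem B}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism. For every $b\in[0,\chi_-(f))$ there is $\nu\in\mathcal M_f^e(M)$ with $h^u_\nu(f)=b$.
\end{maintheorem}

In particular, every partially hyperbolic diffeomorphism has an ergodic measure of zero unstable entropy. To pass from unstable entropy to entropy, we need information on the center exponents. Recall that an ergodic measure is \emph{hyperbolic} if none of its Lyapunov exponents is zero.

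\begin{maintheorem}\label{Theorem C}
Let $f$ be a $C^{1+\alpha}$ partially hyperbolic diffeomorphism and let $b\geq0$. Assume that $b<\chi_-(f)$, or that $f$ has uniform unstable growth and $b<\htop(f)$.
\begin{enumerate}[(1)]
\item If no ergodic measure has a positive center exponent, then there is a minimal set all of whose invariant measures have entropy $b$.
\item If every ergodic measure with a positive center exponent is hyperbolic, then some ergodic measure has entropy $b$.
\end{enumerate}
\end{maintheorem}

\begin{remark}\label{Remark sharp}
The number $\chi_-(f)$ cannot be increased in Theorems \ref{Theorem B} and \ref{Theorem C}. Moreover, Lyapunov stability in Theorem \ref{Theorem A} cannot be weakened to the vanishing of all center exponents. One example in dimension four shows both facts; see Section \ref{Section 6}.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{Theorem C}(2) is automatic when $\dim E^c=1$. In that case we obtain the interval $[0,\chi_-(f))$ with no further assumption. We do not decide whether all of \eqref{IE} holds for every system with one-dimensional center.
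\end{remark}

We state three consequences. A locally free $C^1$ action of $\mathbb R^k$ is \emph{Anosov} if some element is partially hyperbolic with center bundle tangent to the orbits. Such an element is called an Anosov element.

\begin{maincorollary}\label{Corollary A}
The conclusion of Theorem \ref{Theorem A} holds for every Anosov element of an Anosov $\mathbb R^k$-action generated by $C^1$ vector fields. The action need not be algebraic or transitive.
\end{maincorollary}

For affine maps, \eqref{IE} was proved in \cite{GSW} for almost every translation on a compact quotient of a semisimple group, and in \cite{HXX} on nilmanifolds in the presence of a periodic point. We obtain minimal sets of prescribed entropy.

\begin{maincorollary}\label{Corollary B}
Let $\Gamma$ be a cocompact lattice in a connected Lie group $G$. The conclusion of Theorem \ref{Theorem A} holds for every affine diffeomorphism of $G/\Gamma$.
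\end{maincorollary}

The last consequence concerns an open set of symplectic maps with two-dimensional center.

\begin{maincorollary}\label{Corollary C}
Let $A$ be a toral automorphism of positive entropy with exactly two eigenvalues of modulus one, counted with multiplicity. Every $C^{1+\alpha}$ symplectic diffeomorphism that is sufficiently $C^1$-close to $A$ satisfies \eqref{IE}.
\end{maincorollary}

Here is the idea of the proofs. A \emph{semi-horseshoe} is a compact set, invariant under an iterate of $f$, that factors onto a full shift. Huang, Li, Xu and Ye \cite{HLXY} proved that every $C^1$ partially hyperbolic diffeomorphism has one. A semi-horseshoe only bounds entropy from below, because the fibers of the factor map may carry entropy of their own. We construct semi-horseshoes with large entropy that are \emph{thin}: along unstable leaves, their fibers grow subexponentially (Lemma \ref{Lemma A}).

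We start from trees of nested unstable discs, as in constructions of non-dense orbits \cite{Urbanski,KM}. A tree cannot in general be chosen to depend continuously on its initial disc. It can be chosen locally, however, and finite dimensionality lets us patch the local choices so that each disc has at most $3^d$ trees, where $d=\dim E^{cs}$. This bound does not depend on the depth of the trees. We double the depth and prune again, infinitely often, and the ambiguity per unit of time tends to zero. Restricting to a strictly ergodic subshift then gives the exact entropy (Lemma \ref{Lemma B}). No orbit is ever closed up, and no two orbits are joined.

\textbf{Organization of this paper.}
Section \ref{Section 2} recalls facts about unstable leaves and entropy. The two key lemmas are proved in Section \ref{Section 3}. Theorem \ref{Theorem A} is proved in Section \ref{Section 4}, and Theorems \ref{Theorem B} and \ref{Theorem C} in Section \ref{Section 5}. Section \ref{Section 6} contains the example of Remark \ref{Remark sharp}, and Section \ref{Section 7} the proofs of the corollaries.

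\section{Preliminaries}\label{Section 2}

In Sections \ref{Section 2}--\ref{Section 5}, $f$ is partially hyperbolic, $u=\dim E^u$ and $d=\dim E^{cs}$.

\subsection{Unstable leaves}
Let $d^u$ be the intrinsic distance on unstable leaves, and let $B^u(x,r)$ be the closed $d^u$-ball. We use an adapted metric, so that for some $1<\lambda\leq\kappa$,
\[
\lambda\, d^u(x,y)\leq d^u(fx,fy)\leq\kappa\, d^u(x,y).
\]
A \emph{box} is a homeomorphism $\varphi$ from $(-1,1)^u\times(-1,1)^d$ onto an open subset of $M$ that maps each $(-1,1)^u\times\{t\}$ onto an open subset of an unstable leaf. These images are its \emph{plaques}. The images of the sets $\{v\}\times(-1,1)^d$ are its \emph{verticals}, and $\varphi(0,0)$ is its \emph{center}. The image of a box under an iterate of $f$ is a box.

Local unstable manifolds vary continuously in the $C^1$ topology \cite{HPS}, and any ball in a leaf is mapped into one of them by a backward iterate. This gives the following standard facts.
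\begin{enumerate}
\item[(U1)] For every $R$, the set $\{(x,y):d^u(x,y)\leq R\}$ is compact and $d^u$ is continuous on it.
\item[(U2)] For all $R,\rho>0$ there is a constant that bounds, for every $x$, both the volume of $B^u(x,R)$ and the number of points of $B^u(x,R)$ at mutual leaf distances at least $\rho$.
\item[(U3)] Let $x,x'$ lie on verticals $T,T'$ of two boxes, with $d^u(x,x')<R$. Holonomy gives a continuous map $h$ from a neighborhood of $x$ in $T$ to $T'$, with $h(x)=x'$ and $d^u(y,h(y))<R$.
\end{enumerate}
Fix $\rho_0\in(0,1)$ such that $d^u(y,z)\leq2d(y,z)$ whenever $d^u(y,z)\leq\kappa\rho_0$. Induction on $n$ gives:
\begin{enumerate}
\item[(U4)] If $d^u(y,z)\leq\rho_0$ and $d(f^iy,f^iz)<\rho_0/2$ for $0\leq i\leq n$, then $d^u(f^ny,f^nz)<\rho_0$. If this holds for every $n$, then $y=z$.
\end{enumerate}

\subsection{Growth along leaves}
For a bounded subset $A$ of a leaf, let $\sep(A)$ be the largest number of points of $A$ at mutual leaf distances at least $1$. Put
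\[
\operatorname{gr}(A)=\limsup_{n\to\infty}\frac1n\log\sep(f^nA).
\]
By (U2), the distance $1$ may be replaced here by any positive number, and $\operatorname{gr}(A)$ is at least the volume growth rate of $A$ when $A$ is a ball.

For a non-empty compact set $L$ with $f(L)\subset L$, put
\[
c_n(L)=\sup_{x\in M}\sep\big(f^n(L\cap B^u(x,1))\big).
\]
The set $f^n(L\cap B^u(x,1))\subset L$ is covered by $c_n(L)$ unit balls of its leaf. Hence $c_{n+m}(L)\leq c_n(L)c_m(L)$, and we may define
\[
\htop^u(L)=\lim_{n\to\infty}\frac1n\log c_n(L)=\inf_{n\geq1}\frac1n\log c_n(L).
\]

\begin{lemma}\label{usc}
If non-empty compact forward invariant sets $L_k$ decrease to $L$, then $\htop^u(L_k)\to\htop^u(L)$.
\end{lemma}
\begin{proof}
Fix $n$. The integers $c_n(L_k)$ decrease, so they are eventually equal to some $c\geq c_n(L)$. Take a convergent subsequence of configurations of $c$ points realizing them. By (U1), the limit configuration shows that $c_n(L)\geq c$. Thus $\lim_k\htop^u(L_k)\leq\frac1n\log c_n(L)$ for every $n$. The opposite inequality is clear.
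\end{proof}

\subsection{Unstable metric entropy}
Let $\mathcal P$ be a finite Borel partition of sufficiently small diameter, and for each element choose a box that contains its closure. Let $\eta$ be the partition obtained by cutting each element along the plaques of its box. We take the boxes small, so that plaques have leaf diameter at most $1$. Write $\mathcal P^n=\bigvee_{i=0}^{n-1}f^{-i}\mathcal P$. For an invariant measure $\nu$, Hu, Hua and Wu define
\[
h^u_\nu(f)=\limsup_{n\to\infty}\frac1nH_\nu(\mathcal P^n\mid\eta).
\]

\begin{theorem}[\cite{HHW}]\label{HHW}
The number $h^u_\nu(f)$ does not depend on the choice of $\mathcal P$ and $\eta$. Moreover:
\begin{enumerate}[(1)]
\item The map $\nu\mapsto h^u_\nu(f)$ is affine and upper semi-continuous. Consequently $h^u_\nu(f)$ is the average of the unstable entropies of the ergodic components of $\nu$.
\item If $\nu$ is ergodic, with conditional measures $\nu^\eta_x$, then
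\[
-\tfrac1n\log\nu_x^\eta(\mathcal P^n(x))\to h^u_\nu(f)\quad\text{for $\nu$-almost every $x$.}
\]
\item $h^u_\nu(f)\leq\chi_+(f)$.
\item If $f$ is $C^{1+\alpha}$ and the ergodic measure $\nu$ has no positive center exponent, then $h_\nu(f)=h^u_\nu(f)$.
\end{enumerate}
\end{theorem}
Items (2), (3) and (4) are Theorem B, Theorems C and D, and Corollary A.1 of \cite{HHW}. Item (4) rests on the work of Ledrappier and Young \cite{LY}. The next lemma is the leafwise form of a counting argument from \cite{Katok}.

\begin{lemma}\label{upper}
If $L$ is compact and forward invariant and $\nu$ is an ergodic measure on $L$, then $h^u_\nu(f)\leq\htop^u(L)$.
\end{lemma}
\begin{proof}
Choose $\mathcal P$ with $\nu(\partial\mathcal P)=0$. Given $\theta>0$, choose $\delta>0$ so that the $\delta$-neighborhood $U$ of $\partial\mathcal P$ has measure less than $\theta$. By Theorem \ref{HHW}(2) and the theorems of Birkhoff and Egorov, there are $x$ and $G\subset\eta(x)\cap L$ with $\nu^\eta_x(G)>1/2$ such that, for all large $n$ and all $y\in G$,
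\[
\nu^\eta_x(\mathcal P^n(y))\leq e^{-n(h^u_\nu(f)-\theta)},\qquad \#\{0\leq i<n:f^iy\in U\}\leq\theta n.
\]
By (U2), $G$ is a union of at most $Cc_n(L)$ sets whose images under $f^n$ have leaf diameter less than $\delta$, where $C$ does not depend on $n$. The earlier images are smaller still. So each of these sets meets at most $|\mathcal P|^{\theta n}$ elements of $\mathcal P^n$, and
\[
\tfrac12\leq Cc_n(L)\,|\mathcal P|^{\theta n}e^{-n(h^u_\nu(f)-\theta)}.
\]
Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Subshifts and horseshoes}
For a finite alphabet $\A$, let $\sigma$ be the shift on $\A^\N$, and let $[w]$ be the cylinder of a word $w$. We use two classical results.

\begin{theorem}[Grillenberger \cite{Grillenberger}]\label{Gril}
For every $h\in[0,\log|\A|)$ there is a strictly ergodic subshift of $\A^\N$ with entropy $h$.
\end{theorem}

\begin{theorem}[Katok \cite{Katok}; see also {\cite[Theorem 3.3]{ACW}}]\label{horseshoe}
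Let $f$ be $C^{1+\alpha}$, let $\mu$ be an ergodic hyperbolic measure, and let $0\leq b<h_\mu(f)$. Then $f$ has a hyperbolic horseshoe of entropy greater than $b$. In particular, $f$ has an ergodic measure of entropy $b$.
\end{theorem}

\section{Key Lemmas}\label{Section 3}

\subsection{Thin semi-horseshoes}
Growth need not be uniform over $M$, so we work relative to a subset.

\begin{definition}
A non-empty compact set $W$ with $f(W)=W$ is a \emph{transverse lamination} if each of its points is the center of a box in which $W$ is a union of verticals. We put
\[
\chi_W(x)=\inf_{r>0}\operatorname{gr}(W\cap B^u(x,r))\quad(x\in W),\qquad \chi(W)=\inf_{x\in W}\chi_W(x).
\]
\end{definition}
The manifold $M$ is a transverse lamination, and $\chi(M)\geq\chi_-(f)$.

\begin{mainlemma}\label{Lemma A}
Let $W$ be a transverse lamination and let $0\leq b<\chi(W)$. There are an integer $N\geq1$, an alphabet $\A$ with $\log|\A|>Nb$, a compact set $X$ with $f^N(X)\subset X$, and continuous maps $\pi:X\to\A^\N$ and $\iota:\A^\N\to X$ with
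\[
\pi\circ f^N=\sigma\circ\pi,\qquad\pi\circ\iota=\mathrm{id},
\]
that have the following properties.
\begin{enumerate}[(1)]
\item For every $\theta>0$ there is $C$ such that, for all $x\in M$, $n\geq1$ and $w\in\A^n$,
\[
\sep\big(f^{Nn}(X\cap\pi^{-1}[w]\cap B^u(x,1))\big)\leq Ce^{\theta n}.
\]
\item For all $n\geq0$ and $w\in\A^n$, the set $f^{Nn}(\iota[w])$ lies in one unit ball of an unstable leaf.
\end{enumerate}
\end{mainlemma}

\begin{proof}
By a \emph{disc} we mean a set $\varphi(\{v\}\times Q)$, where $\varphi$ is a box and $Q\subset(-1,1)^d$ is a closed cube. If $\Sigma$ is a finite disjoint union of discs, $\Sigma^\circ$ denotes the union of the images of the open cubes.

In such a union, distinct points of one leaf are at leaf distance bounded away from zero. Otherwise two sequences of distinct points, at leaf distance tending to zero, would converge to the same point. They would eventually lie in the same disc and on the same plaque, and hence coincide. In particular, $\Sigma$ meets every bounded subset of a leaf in a finite set.

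\medskip
\textbf{Claim 1.} There are a finite disjoint union of discs $\Sigma\subset W$ and $R>0$ such that every point of $W$ is within leaf distance $R$ of $\Sigma^\circ$.

\begin{proof}[Proof of Claim 1]
Choose boxes $\varphi_1,\dots,\varphi_k$ centered on $W$ such that $W$ corresponds to $F_i\times(-1,1)^d$ in the box $\varphi_i$, and such that the sets $\varphi_i((-\frac12,\frac12)^{u+d})$ cover $W$. The set $F_i'=F_i\cap(-\frac12,\frac12)^u$ is non-empty. It has no isolated point, because $\chi_W>0$.

We treat the boxes in turn. Let $\Sigma'$ be the union of the discs chosen before the $i$-th step. For each $t\in[-\frac12,\frac12]^d$ there is $v\in F_i'$ with $\varphi_i(v,t)\notin\Sigma'$, since $F_i'$ is infinite. Hence there are a neighborhood $V$ of $v$ and a closed cube $Q$ centered at $t$ with $\varphi_i(V\times Q)\cap\Sigma'=\emptyset$. Choose finitely many such pairs $(V_j,Q_j)$ so that the interiors of the $Q_j$ cover $[-\frac12,\frac12]^d$. Choose pairwise distinct points $v_j\in V_j\cap F_i'$, and add the discs $\varphi_i(\{v_j\}\times Q_j)$ to $\Sigma'$.

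After $k$ steps, each set $\varphi_i([-\frac12,\frac12]^u\times\{t\})$ with $t\in[-\frac12,\frac12]^d$ meets $\Sigma^\circ$. These sets have bounded leaf diameter.
\end{proof}

Fix $r\in(0,\frac14)$ such that
\begin{equation}\label{sparse}
d^u(s,s')>4r\quad\text{for any two distinct points $s,s'\in\Sigma$ of one leaf.}
\end{equation}
For $s\in\Sigma$ put
\[
S_n(s,\rho)=\{s'\in\Sigma^\circ:d^u(s,f^{-n}s')<\rho\}.
\]
By (U3), each $s'\in S_n(s,\rho)$ is the value at $s$ of a continuous map $\beta$, defined near $s$ in $\Sigma$, with $\beta(t)\in S_n(t,\rho)$. In particular, $|S_n(\cdot,\rho)|$ is lower semi-continuous on $\Sigma$. Fix $b'$ with $b<b'<\chi(W)$.

\medskip
\textbf{Claim 2.} There is $c>0$ such that $|S_n(s,r)|\geq ce^{nb'}$ for all large $n$ and all $s\in\Sigma$.

\begin{proof}[Proof of Claim 2]
Choose $n_0$ with $\lambda^{n_0}\geq2$ and $\lambda^{-n_0}R<r/4$. Let $s\in\Sigma$. Since $\operatorname{gr}(W\cap B^u(s,r/4))>b'$, there is $n\geq n_0$ such that $f^n(W\cap B^u(s,r/4))$ contains at least $e^{nb'}$ points at mutual leaf distances at least $3R$. Move each of them by at most $R$ to a point of $\Sigma^\circ$. This gives $|S_n(s,r/2)|\geq e^{nb'}$. By lower semi-continuity and compactness, there is $n_1$ such that every $s\in\Sigma$ has some $n(s)\in[n_0,n_1]$ with
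\[
|S_{n(s)}(s,r/2)|\geq e^{n(s)b'}.
\]

Put $a_n=\min_s|S_n(s,r)|$. For $n\geq n_0$ we have $a_n\geq1$, by Claim 1 applied to $f^ns\in W$. Now let $n>n_0+n_1$. As $s'$ runs over $S_{n(s)}(s,r/2)$, the sets $S_{n-n(s)}(s',r)$ are pairwise disjoint by \eqref{sparse}. They lie in $S_n(s,r)$, because $r/2+\lambda^{-n(s)}r\leq r$. Thus
\[
|S_n(s,r)|\geq e^{n(s)b'}a_{n-n(s)}.
\]
By induction, $a_n\geq e^{(n-n_0-n_1)b'}$ for all $n\geq n_0$.
\end{proof}

Put $D=3^d$. Subdivide each cube of $\Sigma$ by a fine grid, enlarge each cell by a quarter of its side in every direction, and intersect it with the cube. This gives arbitrarily fine finite covers of $\Sigma$ by compact sets with two properties: their interiors in $\Sigma$ cover $\Sigma$, and each member meets at most $D$ members, itself included. We call them \emph{grid covers}.

By Claim 2 we can fix $N$ and $m$ such that
\[
\lambda^N\geq2,\qquad\log m>Nb,\qquad|S_N(s,r)|\geq Dm\quad\text{for all }s\in\Sigma.
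\]
Put $g=f^N$ and $\A=\{1,\dots,m\}$. A \emph{branch} on $V\subset\Sigma$ is a continuous map $\beta:V\to\Sigma$ with $d^u(t,g^{-1}\beta(t))\leq r$ for all $t\in V$.

\medskip
\textbf{Claim 3.} There are a grid cover $\{Q_p\}$ and branches $\beta_{p,a}$ on $Q_p$, for $a\in\A$, such that the compact sets
\[
E_a=\bigcup_p\{(s,\beta_{p,a}(s)):s\in Q_p\}\subset\Sigma\times\Sigma\qquad(a\in\A)
\]
are pairwise disjoint.

\begin{proof}[Proof of Claim 3]
Each point of $\Sigma$ has a compact neighborhood carrying $Dm$ branches with pairwise disjoint images. Keep finitely many such neighborhoods whose interiors cover $\Sigma$. Let $\gamma>0$ be the least distance between the images of two branches on the same neighborhood. Take a grid cover so fine that each $Q_p$ lies in one of the neighborhoods, and its images under the $Dm$ corresponding branches have diameter less than $\gamma$. Call the restrictions of these branches the candidates for $Q_p$.

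Treat the sets $Q_p$ in turn. At most $(D-1)m$ branches $\beta_{q,a}$ have already been chosen on sets $Q_q$ that meet $Q_p$. The image of each has diameter less than $\gamma$, so it meets the image of at most one candidate for $Q_p$. At least $m$ candidates therefore avoid all these images. Choose $\beta_{p,1},\dots,\beta_{p,m}$ among them. With this choice, an equality $\beta_{p,a}(s)=\beta_{q,a'}(s)$ with $s\in Q_p\cap Q_q$ forces $p=q$ and $a=a'$.
\end{proof}

An \emph{$n$-tree} is a map $\tau$ from the words of length at most $n$ to $\Sigma$ such that $(\tau(w),\tau(wa))\in E_a$ whenever $|w|<n$ and $a\in\A$. Its \emph{root} is its value at the empty word. The $n$-trees form a compact subset of a finite power of $\Sigma$. The \emph{$l$-subtree} of $\tau$ at $w$ is the $l$-tree $v\mapsto\tau(wv)$. A set $\T$ of $n$-trees is \emph{flexible} if every $s\in\Sigma$ has a neighborhood on which there is a continuous \emph{section}, that is, a map sending each $t$ to a member of $\T$ with root $t$.

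\medskip
\textbf{Claim 4.} There are compact flexible sets $\T_k$ of $2^k$-trees, for $k\geq0$, such that:
\begin{enumerate}[(a)]
\item each $s\in\Sigma$ is the root of at most $D$ members of $\T_k$;
\item if $\tau\in\T_{k+1}$, then its $2^k$-subtrees at the words of length $0$ and $2^k$ belong to $\T_k$.
\end{enumerate}

\begin{proof}[Proof of Claim 4]
Let $\T_0$ consist of the $1$-trees with root $s\in Q_p$ and values $\beta_{p,a}(s)$, for all $p$ and $s$. It is compact and flexible, and it satisfies (a).

Given $\T_k$, let $\T'$ be the set of all $2^{k+1}$-trees with the property in (b). This set is flexible. Indeed, take a section $t\mapsto\tau^t$ of $\T_k$ near $s$. For each of the finitely many words $w$ of length $2^k$, take a section of $\T_k$ near $\tau^s(w)$. For $t$ close to $s$, evaluate the latter section at $\tau^t(w)$ and attach the resulting tree to $\tau^t$ at $w$. This defines a section of $\T'$ near $s$.

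We now prune $\T'$. Take a grid cover so fine that each member lies in the domain of a section of $\T'$, and fix one such section for each member. Let $\T_{k+1}$ be the union of the images of the members under their sections. It is compact. It is flexible because the interiors of the members cover $\Sigma$. It satisfies (a) because each point lies in at most $D$ members.
\end{proof}

Let $\Omega$ be the set of pairs $(\mathbf s,\omega)\in\Sigma^\N\times\A^\N$ with the following property. For each $k\geq0$ there is $j\in\{0,\dots,2^k-1\}$ such that, for every $i\in j+2^k\N$, some $\tau\in\T_k$ satisfies
\[
s_{i+l}=\tau(\omega_i\cdots\omega_{i+l-1})\qquad(0\leq l\leq2^k).
\]
The set $\Omega$ is compact and is mapped into itself by the shift. The case $k=0$ shows that $(s_i,s_{i+1})\in E_{\omega_i}$ for all $i$.

Choose $\tau_k\in\T_k$ for each $k$. Along a subsequence, $\tau_k$ converges at every word to a map $\tau_\infty$ defined on all finite words. By (b) and the compactness of $\T_k$, every $2^k$-subtree of $\tau_\infty$ at a word whose length is divisible by $2^k$ lies in $\T_k$. Hence
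\begin{equation}\label{paths}
\big((\tau_\infty(\omega_0\cdots\omega_{i-1}))_{i\geq0},\ \omega\big)\in\Omega\qquad\text{for every }\omega\in\A^\N.
\end{equation}

\medskip
\textbf{Claim 5.} Fix $s\in\Sigma$, $w\in\A^n$ and $k\geq0$. Among the pairs $(\mathbf s,\omega)\in\Omega$ with $s_0=s$ and $\omega\in[w]$, the point $s_n$ takes at most $2^kD^{2^k+1}D^{n/2^k}$ values.

\begin{proof}[Proof of Claim 5]
There are $2^k$ choices of $j$. By (a) for $\T_0$, each of the first $j$ steps allows at most $D$ choices. At most $n/2^k+1$ blocks of length $2^k$ begin at times $i\in j+2^k\N$ with $i<n$. By (a) for $\T_k$, once $s_i$ is known there are at most $D$ trees for the block beginning at $i$. The tree and the word $w$ determine the part of that block up to time $n$.
\end{proof}

It remains to embed $\Omega$ in $M$. For $(\mathbf s,\omega)\in\Omega$ we have
\[
d^u(g^{-i}s_i,g^{-i-1}s_{i+1})\leq2^{-i}r.
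\]
So $\Phi(\mathbf s,\omega)=\lim_ig^{-i}s_i$ exists, and the convergence is uniform. The map $\Phi$ is continuous, it carries the shift to $g$, and
\begin{equation}\label{shadow}
d^u(g^i\Phi(\mathbf s,\omega),s_i)\leq2r\qquad(i\geq0).
\end{equation}
By \eqref{sparse} and \eqref{shadow}, the point $\Phi(\mathbf s,\omega)$ determines $\mathbf s$. By Claim 3, $\mathbf s$ determines $\omega$. Hence $\Phi$ is a homeomorphism onto a compact set $X$ with $g(X)\subset X$. Define $\pi(\Phi(\mathbf s,\omega))=\omega$, and let $\iota(\omega)$ be the image under $\Phi$ of the pair in \eqref{paths}.

Property (2) follows from \eqref{shadow}. For (1), suppose that $\Phi(\mathbf s,\omega)\in B^u(x,1)$. Then $s_0\in B^u(x,1+2r)$, so by \eqref{sparse} and (U2) it takes a number of values that is bounded independently of $x$. Apply Claim 5 with $k$ so large that $2^{-k}\log D<\theta$. By \eqref{shadow}, the set in (1) is then covered by at most $Ce^{\theta n}$ balls $B^u(s_n,2r)$. Each of them has diameter less than $1$.
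\end{proof}

\subsection{Compact sets of prescribed entropy}

\begin{mainlemma}\label{Lemma B}
Let $W$ be a transverse lamination and let $0\leq b<\chi(W)$. There is a non-empty compact set $L$ with $f(L)\subset L$ such that:
\begin{enumerate}[(1)]
\item $\htop^u(L)\leq b$;
\item every ergodic measure $\nu$ on $L$ satisfies $h^u_\nu(f)\leq b\leq h_\nu(f)$;
\item some ergodic measure $\nu$ on $L$ satisfies $h^u_\nu(f)=b$.
\end{enumerate}
\end{mainlemma}

\begin{proof}
Take $N,\A,X,\pi,\iota$ from Lemma \ref{Lemma A} and put $g=f^N$. By Theorem \ref{Gril} there is a strictly ergodic subshift $Y\subset\A^\N$ of entropy $Nb$. Let $P$ be its invariant measure. Define
\[
X_Y=\pi^{-1}(Y),\qquad L=\bigcup_{j=0}^{N-1}f^j(X_Y).
\]

(1) The set $L\cap B^u(x,1)$ lies in the union of the $N$ sets $f^j(X_Y\cap B^u(f^{-j}x,1))$. Put $q=\lceil n/N\rceil+1$, so that $n+j\leq Nq$. Applying $f$ does not decrease $\sep$, so Lemma \ref{Lemma A}(1) gives
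\[
c_n(L)\leq N\cdot Ce^{\theta q}\cdot\#\{w\in\A^q:[w]\cap Y\neq\emptyset\}.
\]
Hence $\htop^u(L)\leq b+\theta/N$ for every $\theta>0$.

(2) The first inequality follows from (1) and Lemma \ref{upper}. For the second, note that $\nu(X_Y)>0$ and $g(X_Y)\subset X_Y$. So the normalized restriction $\nu'$ of $\nu$ to $X_Y$ is $g$-invariant. It is a convex combination of the finitely many $g$-ergodic components of $\nu$, and each of these has entropy $Nh_\nu(f)$. Since $\pi_*\nu'=P$, we get $Nh_\nu(f)=h_{\nu'}(g)\geq Nb$.

(3) We follow Misiurewicz's proof of the variational principle, in the conditional form used in \cite{HHW}. Put $\mu_i=(f^i\circ\iota)_*P$, and let $\nu$ be an accumulation point of $\frac1k\sum_{i<k}\mu_i$. It is an invariant measure on $L$. Choose $\mathcal P$ with $\nu(\partial\mathcal P)=0$, so fine that each element meets at most one of the disjoint compact sets $\pi^{-1}[a]$, $a\in\A$. By (U2) there is $C_1$ such that every unit ball of a leaf meets at most $C_1$ elements of $\eta$.

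Let $\mathcal Q$ be any finite partition coarser than $\eta$. Fix $i\geq0$ and $q\geq1$, and put $l=\lceil i/N\rceil$. Let $\omega$ be distributed according to $P$. Consider the random variables
\[
Z_0=(\omega_0,\dots,\omega_{l-1}),\qquad Z_1=(\omega_l,\dots,\omega_{l+q-1}),\qquad Z_2=\mathcal Q(f^i\iota(\omega)).
\]
Since $0\leq Nl-i<N$, the element of $\mathcal P^{Nq}$ containing $f^i\iota(\omega)$ determines $Z_1$. Since $i\leq Nl$, Lemma \ref{Lemma A}(2) shows that $Z_0$ confines $f^i\iota(\omega)$ to one unit ball of a leaf. Therefore
\[
H_{\mu_i}(\mathcal P^{Nq}\mid\mathcal Q)\geq H(Z_1\mid Z_2)\geq H(Z_1\mid Z_0)-H(Z_2\mid Z_0)\geq qNb-\log C_1.
\]
Conditional entropy is concave in the measure, so the same bound holds for the averages of the $\mu_i$. It passes to $\nu$ if $\nu(\partial\mathcal Q)=0$.

Now cut each element of $\mathcal P$ along finer and finer grids in the transverse coordinate of its box, choosing the grids to have $\nu$-null boundaries. This gives finite partitions with $\nu$-null boundaries that increase to $\eta$. Hence
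\[
H_\nu(\mathcal P^{Nq}\mid\eta)\geq qNb-\log C_1\quad\text{for all }q,
\]
and so $h^u_\nu(f)\geq b$. By (2) and Theorem \ref{HHW}(1), almost every ergodic component of $\nu$ has unstable entropy exactly $b$.
\end{proof}

\section{Proof of Theorem \ref{Theorem A}}\label{Section 4}

In this section $E^{cs}$ is Lyapunov stable. A \emph{$cs$-curve} is a piecewise $C^1$ curve tangent to $E^{cs}$. A set $S$ is \emph{$(n,\varepsilon)$-separated} if any two distinct points $y,z\in S$ satisfy $d(f^iy,f^iz)\geq\varepsilon$ for some $0\leq i\leq n$.

The first lemma is a form of the integrability of Lyapunov stable bundles \cite{HPS,RHRHU}. We include a proof of the exact statement we need.

\begin{lemma}\label{boxes}
For every $x\in M$ and $\varepsilon\in(0,\rho_0/8)$ there is a box centered at $x$, with plaques of leaf diameter at most $\rho_0$, such that:
\begin{enumerate}[(1)]
\item any two points of a vertical are joined by a $cs$-curve whose forward iterates are all shorter than $\varepsilon$;
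\item every $cs$-curve contained in the box lies in one vertical.
\end{enumerate}
\end{lemma}
We call such a box an \emph{$\varepsilon$-box}.

\begin{proof}
Let $\Delta=B^u(x,\rho_0/2)$. Near $x$, it is the zero set of a $C^1$ submersion $\Psi$ with values in $\mathbb R^d$, and $D\Psi$ is invertible on $E^{cs}$. For $z$ near $x$, Peano's theorem gives a curve $c:[0,1]\to M$ with
\[
c(0)=z,\qquad c'(t)\in E^{cs},\qquad D\Psi(c'(t))=-\Psi(z).
\]
Its length is $O(|\Psi(z)|)$, and it ends on $\Delta$. Thus there is a neighborhood $U$ of $x$ such that every $z\in U$ is joined to a point $p(z)\in\Delta$ by a $cs$-curve whose forward iterates are shorter than $\varepsilon/2$.

By (U4), $p(z)$ is the only point of $\Delta$ whose forward orbit stays within $\varepsilon$ of that of $z$. It follows that $p(x)=x$ and that $p$ is continuous. By Lyapunov stability, it also follows that $p$ is locally constant, and hence constant, along each $cs$-curve in $U$. Again by (U4), $p$ is injective on every subset of $U$ that lies in a leaf and has leaf diameter at most $\rho_0$.

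Take a small box $\varphi_0$ in $U$ centered at $x$. For $(v,t)$ near $(0,0)$, write $p(\varphi_0(v,t))=\varphi_0(\bar v(v,t),0)$. The map $(v,t)\mapsto(\bar v(v,t),t)$ is continuous and injective. By invariance of domain, it is a homeomorphism onto a neighborhood of $(0,0)$. Restrict its inverse to a small cube, rescale, and compose with $\varphi_0$. The verticals of the resulting box are the fibers of $p$ in that box. This gives (1) and (2).
\end{proof}

\begin{lemma}\label{total}
If $L$ is non-empty, compact and forward invariant, then $\htop(f|_L)\leq\htop^u(L)$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ put
\[
L_\varepsilon=\{z\in M:d(f^iz,L)\leq\varepsilon\text{ for all }i\geq0\}.
\]
These sets are compact and forward invariant, and they decrease to $L$ as $\varepsilon\to0$. Fix $\varepsilon'>0$, take $\varepsilon<\min\{\varepsilon'/4,\rho_0/8\}$, and cover $M$ by finitely many $\varepsilon$-boxes.

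Let $S$ be an $(n,\varepsilon')$-separated subset of $L$ lying in one of these boxes. Project $S$ along verticals to the plaque through the center. The projected points lie in $L_\varepsilon$ and are $(n,\varepsilon'/2)$-separated. Leaf distances increase under $f$, so their images under $f^n$ are at mutual leaf distances at least $\varepsilon'/2$. By (U2), $|S|\leq Cc_n(L_\varepsilon)$, with $C$ independent of $n$.

The entropy of $f|_L$ at scale $\varepsilon'$ is therefore at most $\htop^u(L_\varepsilon)$. Let $\varepsilon\to0$, using Lemma \ref{usc}, and then let $\varepsilon'\to0$.
\end{proof}

\begin{lemma}\label{lamination}
For every $\mu\in\mathcal M^e_f(M)$ there is a transverse lamination $W$ with $\chi(W)\geq h_\mu(f)$.
\end{lemma}
\begin{proof}
Let $W_0$ be the set of points joined to $\supp\mu$ by a $cs$-curve, and let $W=\overline{W_0}$. Both sets are invariant. By Lemma \ref{boxes}(1), $W_0$ is a union of verticals in every $\varepsilon$-box, and hence so is $W$. Thus $W$ is a transverse lamination.

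\medskip
\textbf{Claim.} The function $\chi_W$ is invariant, upper semi-continuous, and constant along $cs$-curves in $W$.

\begin{proof}[Proof of the Claim]
Invariance is clear. Let $\varphi$ be an $\varepsilon$-box in which $W$ corresponds to $F\times(-1,1)^d$. Suppose that
\[
d^u(f^n\varphi(v,t),f^n\varphi(v',t))<\rho_0/8.
\]
For every $t'$ and $0\leq i\leq n$, the points $f^i\varphi(v,t')$ and $f^i\varphi(v',t')$ are then at distance less than $\rho_0/8+2\varepsilon<\rho_0/2$. By (U4),
\[
d^u(f^n\varphi(v,t'),f^n\varphi(v',t'))<\rho_0.
\]
Since $\operatorname{gr}$ does not depend on the separation distance, $\operatorname{gr}(\varphi(A\times\{t\}))$ is independent of $t$ for every $A\subset(-1,1)^u$. Hence, for $v\in F$,
\[
\chi_W(\varphi(v,t))=\inf_V\operatorname{gr}\big(\varphi((F\cap V)\times\{0\})\big),
\]
where $V$ runs over the neighborhoods of $v$. The right side is independent of $t$ and upper semi-continuous in $v$. Lemma \ref{boxes}(2) completes the proof.
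\end{proof}

Fix $h<h_\mu(f)$ and put $Z=\{x\in W:\chi_W(x)\geq h\}$. By the Brin--Katok formula \cite{BK}, there are $\varepsilon'>0$ and a compact set $G\subset\supp\mu$ of positive measure such that
\[
\mu\{z:d(f^iy,f^iz)<\varepsilon'\text{ for }0\leq i\leq n\}\leq e^{-nh}
\]
for all $y\in G$ and all large $n$. Let $x\in\supp(\mu|_G)$, and let $\varphi$ be an $\varepsilon$-box centered at $x$ with $\varepsilon<\varepsilon'/4$. For any neighborhood $V$ of $0$, the set $G'=G\cap\varphi(V\times(-1,1)^d)$ has positive measure. For large $n$, a maximal $(n,\varepsilon')$-separated subset of $G'$ has at least $\mu(G')e^{nh}$ points.

Project this subset along verticals to $\varphi(V\times\{0\})$. The projected points lie in $W$, and their images under $f^n$ are at mutual leaf distances at least $\varepsilon'/2$. Since $V$ is arbitrary, $\chi_W(x)\geq h$.

We have shown that $\mu(Z)>0$. By the Claim, $Z$ is closed and invariant, so ergodicity gives $\supp\mu\subset Z$. By the Claim again, $W_0\subset Z$, and hence $W=Z$. Finally, let $h\to h_\mu(f)$.
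\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem A}]
By the variational principle, there is an ergodic measure $\mu$ with $h_\mu(f)>b$. Take $W$ from Lemma \ref{lamination} and $L$ from Lemma \ref{Lemma B}. Let $K$ be a minimal subset of $L$. Every ergodic measure $\nu$ on $K$ satisfies
\[
b\leq h_\nu(f)\leq\htop(f|_K)\leq\htop(f|_L)\leq\htop^u(L)\leq b,
\]
by Lemma \ref{Lemma B} and Lemma \ref{total}. The ergodic decomposition extends the equality $h_\nu(f)=b$ to all invariant measures on $K$.
\end{proof}

\section{Proofs of Theorems \ref{Theorem B} and \ref{Theorem C}}\label{Section 5}

\begin{proof}[Proof of Theorem \ref{Theorem B}]
Since $\chi(M)\geq\chi_-(f)>b$, this is Lemma \ref{Lemma B}(3) with $W=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem C}]
Suppose first that $b<\chi_-(f)$, and take $L$ from Lemma \ref{Lemma B} with $W=M$. Let $\nu$ be an ergodic measure on $L$, so that $h^u_\nu(f)\leq b\leq h_\nu(f)$. If $\nu$ has no positive center exponent, Theorem \ref{HHW}(4) gives $h_\nu(f)=b$. Under the hypothesis of (1) this applies to every such $\nu$, so any minimal subset of $L$ is as required. Under the hypothesis of (2), the only other possibility is that $\nu$ is hyperbolic. Then either $h_\nu(f)=b$, or $h_\nu(f)>b$ and Theorem \ref{horseshoe} applies.

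Suppose now that $\chi_-(f)=\chi_+(f)$ and $b<\htop(f)$. Choose an ergodic measure $\mu$ with $h_\mu(f)>b$. If $\mu$ has no positive center exponent, Theorem \ref{HHW}(3) and (4) give
\[
b<h_\mu(f)=h^u_\mu(f)\leq\chi_+(f)=\chi_-(f),
\]
and we are in the first case. Otherwise we are under the hypothesis of (2), so $\mu$ is hyperbolic and Theorem \ref{horseshoe} applies.
\end{proof}

\section{The example for Remark \ref{Remark sharp}}\label{Section 6}

We perturb a family of time-$t$ maps of an Anosov flow, a type of system considered in \cite{HSX}. The perturbation is a drift that vanishes on a prescribed invariant set, as in \cite{LT}.

\begin{theorem}\label{Example}
There is a $C^\infty$ partially hyperbolic diffeomorphism $f$ of a closed four-manifold such that all center exponents of all ergodic measures vanish, $\chi_-(f)=1$, and
\[
\{h_\mu(f):\mu\in\mathcal M^e_f(M)\}=\{h^u_\mu(f):\mu\in\mathcal M^e_f(M)\}=[0,1]\cup\{2\}.
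\]
\end{theorem}

\begin{proof}
Let $\phi_t$ be the geodesic flow on the unit tangent bundle $T^1S$ of a closed surface of curvature $-1$. For $t>0$, the map $\phi_t$ has isometric center and topological entropy $t$, and the Liouville measure is ergodic with entropy $t$. By Theorem \ref{Theorem A}, the entropies of the ergodic measures of $\phi_1$ fill $[0,1]$. By the same theorem, $\phi_3$ has a minimal set $\Lambda$ all of whose invariant measures have entropy $2$.

Let $M=T^1S\times\mathbb R/\mathbb Z$. Choose smooth functions $\tau:\mathbb R/\mathbb Z\to[1,3]$ and $v:M\to[0,\infty)$ with $\tau(0)=3$, $\tau(\frac12)=1$ and
\[
v^{-1}(0)=Z:=(\Lambda\times\{0\})\cup(T^1S\times\{\tfrac12\}).
\]
Define
\[
f_\varepsilon(x,t)=\big(\phi_{\tau(t)}(x),\ t+\varepsilon v(x,t)\big).
\]
The map $f_0$ is partially hyperbolic. Its stable and unstable bundles are those of the flow. Its center is spanned by the flow direction and $\partial_t$, and $Df_0$ is unipotent on it. For small $\varepsilon>0$, the map $f=f_\varepsilon$ is therefore a partially hyperbolic diffeomorphism, and each map $t\mapsto t+\varepsilon v(x,t)$ is an increasing circle homeomorphism fixing $\frac12$.

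Represent $t$ in $(-\frac12,\frac12]$. Then $t$ is a bounded function on $M$ with $t\circ f-t=\varepsilon v\geq0$. Integrating, we see that every invariant measure is supported on $Z$. On $Z$, both $v$ and $dv$ vanish, so $f=f_0$ and $Df=Df_0$ there. Thus every ergodic measure has zero center exponents, and its unstable exponent is $1$ or $3$. The two pieces of $Z$ contribute the entropies $\{2\}$ and $[0,1]$. By Theorem \ref{HHW}(4), the unstable entropies are the same.

Every invariant measure gives $\log\|Df|_{E^u}\|$ an integral of at least $1$. Hence, uniformly on $M$, the lower limit of the Birkhoff averages of this function is at least $1$. This gives $\chi_-(f)\geq1$. The unstable leaves in $T^1S\times\{\frac12\}$ are horocycles, and their arcs grow at rate exactly $1$. So $\chi_-(f)=1$.
\end{proof}

\section{Applications}\label{Section 7}

\subsection{Anosov actions}
\begin{proof}[Proof of Corollary \ref{Corollary A}]
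The generating vector fields form a continuous frame of $E^c$, and every element of the action preserves this frame. So \eqref{neutral} holds, and Theorem \ref{Theorem A} applies.
\end{proof}

\subsection{Homogeneous dynamics}
\begin{proof}[Proof of Corollary \ref{Corollary B}]
Let $f(x\Gamma)=a\Phi(x)\Gamma$, where $a\in G$ and $\Phi$ is an automorphism of $G$ preserving $\Gamma$. In a frame of right-invariant vector fields, $Df$ is the constant matrix $B=\operatorname{Ad}(a)\circ D_e\Phi$. Since $G/\Gamma$ is compact, $|\det B|=1$.

If all eigenvalues of $B$ have modulus one, then $\htop(f)=0$ by Ruelle's inequality, and there is nothing to prove. Otherwise $f$ is partially hyperbolic, with $E^c$ the sum of the generalized eigenspaces for the eigenvalues of modulus one. All center exponents vanish. The unstable Jacobian is constant, so $\chi_-(f)=\chi_+(f)$. Theorem \ref{Theorem C}(1) now gives a minimal set all of whose invariant measures have entropy $b$. By the variational principle, its topological entropy is also $b$.
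\end{proof}

\subsection{Perturbations of toral automorphisms}
The next lemma is in the spirit of \cite{HSX}.

\begin{lemma}\label{torus}
Let $A$ be a toral automorphism of positive entropy. Every diffeomorphism $f$ that is sufficiently $C^1$-close to $A$ has uniform unstable growth, for the splitting that continues the one of $A$.
\end{lemma}
\begin{proof}
Let $F$ be a lift of $f$ to Euclidean space, and let $P$ be the linear projection onto $E^u_A$ along $E^{cs}_A$. The lifted unstable leaves are complete and tangent to a thin cone around $E^u_A$. So $P$ maps each of them diffeomorphically onto $E^u_A$, with uniform bi-Lipschitz bounds.

The map $PF-AP$ is bounded, and $A^{-1}$ contracts $E^u_A$. Hence there is $C$ such that
\[
|A^{-n}PF^n(y)-P(y)|\leq C\qquad\text{for all $y$ and all $n\geq0$.}
\]
Let $\Delta$ be the part of a leaf that projects onto a ball of radius $R>C$. The map $A^{-n}PF^n$ sends the leaf bijectively onto $E^u_A$. Therefore $A^{-n}PF^n(\Delta)$ lies between the concentric balls of radii $R-C$ and $R+C$. It follows that the volume of $F^n\Delta$ grows at the rate $\log|\det A|_{E^u_A}|$. Every ball in a leaf lies in such a set $\Delta$, and has an iterate that contains such a set. So all balls have this growth rate.
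\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary C}]
The map $f$ is partially hyperbolic with $\dim E^c=2$, and it has uniform unstable growth by Lemma \ref{torus}. The Lyapunov spectrum of a symplectic map is symmetric about zero, so an ergodic measure has an even number of zero exponents. All of them belong to $E^c$. Hence an ergodic measure with a positive center exponent has no zero exponent. Theorem \ref{Theorem C}(2) applies.
\end{proof}

\end{document}
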